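\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thA}{Theorem \ref{general}}
\newtheorem*{thB}{Corollary \ref{poly}}
\newtheorem*{thC}{Theorem \ref{pbound}}
\newtheorem*{thD}{Theorem \ref{asymp}}
\newtheorem*{thE}{Theorem \ref{near}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}{Remark}
\newtheorem*{Outline}{Outline of the paper}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
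\DeclareMathOperator{\rk}{rk}

\title{The largest Schur multipliers of finite groups\\ with a given number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the order of the Schur multiplier of a finite group $G$ with $d$ generators divides $|G|^{d-1}$. More precisely, the inequality of Gasch\"utz, Neub\"user and Yen for $p$-groups holds for every finite group. We then determine asymptotically the largest Schur multiplier of a $d$-generator $p$-group of order at most $p^n$, with no restriction on the prime or the nilpotency class. If $n/d^c\to\infty$ and $n/d^{c+1}\to0$ for an integer $c\geq1$, its order is $p^{(c/(c+1)+o(1))dn}$. If $\log n/\log d\to\infty$, its order is $p^{(1+o(1))(d-1)n}$. For fixed $d$, we construct groups of order $p^n$ whose multipliers have order at least $p^{(d-1)n-n^{1-\varepsilon}}$.
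\end{abstract}

\noindent\emph{Keywords:} Schur multiplier, finite groups, $p$-groups, chief factors, free Lie algebras.

\noindent\emph{2020 MSC:} 20J05, 20J06, 20D15, 20D60, 17B01.

\section{Introduction}
Upper bounds for the order of the Schur multiplier $M(G)$ go back to Green \cite{Gre}, who showed that $|M(G)|\leq p^{n(n-1)/2}$ if $|G|=p^n$. In 1967, Gasch\"utz, Neub\"user and Yen \cite{GNY} proved that
\begin{equation}\label{eq:GNY}
|M(G)|\leq|M(G^{ab})|\,|\gamma_2G|^{\delta-1},\qquad\delta=d(G/Z(G)),
\end{equation}
for every finite $p$-group $G$. Many later bounds are variants or refinements of \eqref{eq:GNY}; see \cite{Ell,EW,Rai1,Rai2}. Kalithasan, Mavely and Thomas \cite[Theorem 3.3]{KMT} sharpened these as follows. If $|G|=p^n$, $|\gamma_2G|=p^k$ and $d(G)=d$, then
\begin{equation}\label{eq:KMT}
\log_p|M(G)|\leq\tfrac12(d-1)(n-k)+(\delta-1)k-\binom{\delta}{3}+\binom r3+\binom t2,
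\end{equation}
where $\binom\delta2-d(\gamma_2G/\gamma_3G)=\binom r2+\binom t1$ and $0\leq t<r$. They showed that \eqref{eq:KMT} is attained by groups of class two and exponent $p$, and they deduced a bound for all finite groups by passing to Sylow subgroups \cite[Theorem 3.5]{KMT}.

This leaves two questions. The first is what the right bound is for an arbitrary finite group. A Sylow subgroup may need far more generators than the group itself. For example, if $\ell\neq p$ are primes, the $2$-generator group $C_p\wr C_\ell$ has order $\ell p^\ell$, and its Sylow $p$-subgroup has a multiplier of order $p^{\ell(\ell-1)/2}$. So the multipliers of the Sylow subgroups give no bound that is polynomial in $|G|$, even for $d=2$. Our first theorem says that \eqref{eq:GNY} needs no hypothesis on $G$.

\begin{thA}
Let $G$ be a non-abelian finite group and let $\delta=d(G/Z(G))$. Then $|M(G)|$ divides $|M(G^{ab})|\,|\gamma_2G|^{\delta-1}$.
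\end{thA}

For $C_p\wr C_\ell$ this gives $p^{\ell-1}$. The theorem also yields a polynomial form of Schur's theorem on groups with finite central quotient. This is part (ii) below, which may be compared with Wiegold's bound $m^{(\log_2m)/2}$ \cite{Wie} and with the results of Ellis \cite{Ell} for $p$-groups.

\begin{thB}
Let $G$ be a finite group of order $m$ generated by $d\geq1$ elements.
\begin{enumerate}
\item[(i)] $|M(G)|^2$ divides $(m|\gamma_2G|)^{d-1}$. In particular, $|M(G)|$ divides $m^{d-1}$.
\item[(ii)] If $H$ is a group with $H/Z(H)\cong G$, then $|\gamma_2H|$ divides $m^d$.
\item[(iii)] $|H^2(G,\Z/p\Z)|$ divides $p^dm^{d-1}$ for every prime $p$.
\end{enumerate}
\end{thB}

The second question is how far \eqref{eq:GNY} is from the truth for $p$-groups of larger class. The binomial terms in \eqref{eq:KMT} save at most $\binom\delta3$, which is negligible once $k$ is much larger than $\delta^2$. The next theorem saves a fixed proportion of the main term whenever $\delta$ is large and $k$ is bounded by a fixed power of $\delta$.

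\begin{thC}
Let $G$ be a non-abelian finite $p$-group with $|\gamma_2G|=p^k$ and $d(G/Z(G))=\delta$. For every integer $c\geq1$,
\[\log_p|M(G)|\leq\log_p|M(G^{ab})|+k\Bigl(\frac{c\,\delta}{c+1}+k^{1/(c+1)}+\frac{\log_2(k+\delta+1)}{c+1}\Bigr).\]
If $G$ has class at most $c$, then $\log_p|M(G)|\leq\log_p|M(G^{ab})|+k(c\,\delta-1)/(c+1)$.
\end{thC}

In the first inequality $c$ is a free parameter, unrelated to the class of $G$. Table \ref{table} compares the second inequality with \eqref{eq:KMT}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|r|r|r|r|}
\hline
$d=\delta$&$c$&$k$&Bound \eqref{eq:KMT}&Theorem \ref{pbound}&Lower bound\\
\hline
10&2&45&330&330&330\\
10&3&375&3300&2763&2475\\
20&3&2850&53200&42227&39900\\
20&4&42750&811300&675640&639996\\
\hline
\end{tabular}
\caption{Bounds on $\log_p|M(G)|$ for the groups of Proposition \ref{free} with $e=1$ and $p>c$.}
\label{table}
\end{table}

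Let $m_p(d,n)$ be the maximum of $\log_p|M(G)|$ over all $p$-groups with $d(G)\leq d$ and $|G|\leq p^n$. The two upper bounds turn out to give the correct first-order term of this function. Its coefficient jumps each time $n$ passes a power of $d$.

\begin{thD}
Let $d\geq2$. The following estimates hold uniformly in $p$.
\begin{enumerate}
\item[(i)] Fix an integer $c\geq1$. If $n/d^c\to\infty$ and $n/d^{c+1}\to0$, then $m_p(d,n)=\bigl(\frac{c}{c+1}+o(1)\bigr)dn$.
\item[(ii)] If $\log n/\log d\to\infty$, then $m_p(d,n)=(1+o(1))(d-1)n$.
\end{enumerate}
\end{thD}

In particular, the exponent $d-1$ in Corollary \ref{poly} is optimal for every $d$. Part (i) might suggest that a loss of order $n/\log n$ remains when $d$ is fixed. Our last theorem shows that the loss can be much smaller.

\begin{thE}
Let $d\geq2$, let $p$ be a prime and put $\varepsilon=1/(17d^2)$. For infinitely many $n$ there is a group $G$ of order $p^n$ with $d(G)=d$ and $\log_p|M(G)|\geq(d-1)n-n^{1-\varepsilon}$.
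\end{thE}

\begin{Remark}
We do not determine the leading coefficient of $m_p(d,n)$ in the transitional ranges, where $n/d^c$ stays between two positive constants. We also do not know whether the upper bound in Theorem \ref{asymp}(i) has an analogue for non-nilpotent groups.
\end{Remark}

\begin{Outline}
Section 2 estimates the contribution of a single chief factor to the multiplier. It quotes two consequences of the classification of finite simple groups, which are not needed for $p$-groups. Section 3 treats quotients of a free Lie algebra. After a degeneration, we show that each multidegree occurring in a small quotient involves few generators of large index. Section 4 contains the proofs of the upper bounds, and Section 5 constructs the groups needed for Theorems \ref{asymp} and \ref{near}.
\end{Outline}

\begin{Notation}
We write $\gamma_i$ and $Z_i$ for the terms of the lower and upper central series, $G^{ab}=G/\gamma_2G$, and $d(G)$ for the least number of generators of $G$. Commutators are $[a,b]=aba^{-1}b^{-1}$. For a finite module $V$ we put $V^*=\Hom(V,\QZ)$, and $Z^1(G,V)$ is the group of $1$-cocycles. Standard facts on multipliers, such as Hopf's formula, can be found in \cite{Kar}.
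\end{Notation}

\section{Commutators with a chief factor in a central extension}
Throughout this section, $1\to C\to H\to\Gamma\to1$ is a central extension of a finite group $\Gamma$, and $N$ is a minimal normal subgroup of $\Gamma$. Let $\widetilde N$ be the preimage of $N$ in $H$. We wish to bound the order of
\[B=[\widetilde N,H].\]
The following two known results depend on the classification.
\begin{enumerate}
\item[(C1)] If $T$ is a non-abelian finite simple group, then $|M(T)|$ divides $|T|$. This is read off from the list of multipliers in \cite[Section 6.1]{GLS}.
\item[(C2)] If $V$ is a faithful irreducible module over $\F_p$ for a finite group $P$, then $|H^1(P,V)|<|V|$. This is due to Aschbacher and Guralnick \cite[Theorem A]{AG}.
\end{enumerate}

\subsection{Non-abelian factors and central factors}

\begin{lemma}\label{nonabelian}
If $N$ is non-abelian, then $|B|$ divides $|N|^2$.
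\end{lemma}
\begin{proof}
Write $N=T_1\times\dots\times T_t$ with each $T_i$ simple. Let $D_i$ be the derived subgroup of the preimage of $T_i$, so that $D_i$ is a perfect central extension of $T_i$. For $i\neq j$ we have $[D_i,D_j]\leq C$, and hence $[D_i,D_j]=1$ by the three subgroups lemma. The group $D=D_1\cdots D_t$ is perfect and normal in $H$, and $\widetilde N=DC$. Therefore $B=D$.

The subgroup $D\cap C$ is the product of the subgroups $D_i\cap C$. These are central and conjugate in $H$, so they are all equal. Thus $|B|=|N|\,|D_1\cap C|$. The last factor divides $|M(T_1)|$, which divides $|N|$ by (C1).
\end{proof}

\begin{lemma}\label{central}
If $N\leq Z(\Gamma)\cap\gamma_2\Gamma$ and $d(\Gamma/Z(\Gamma))\leq\delta$, then $|B|$ divides $|N|^\delta$.
\end{lemma}
\begin{proof}
Here $N$ has prime order $p$. Choose $u\in\gamma_2H$ mapping to a generator of $N$. Then $h\mapsto[u,h]$ is a homomorphism from $H$ onto $B\leq C$, and $[u,h]^p=[u^p,h]=1$. The preimage of $Z(\Gamma)$ lies in $Z_2(H)$, which centralizes $\gamma_2H$. So $B$ is an elementary abelian $p$-quotient of $\Gamma/Z(\Gamma)$.
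\end{proof}

\subsection{Abelian factors and the forms associated with them}
Suppose now that $N$ is an elementary abelian $p$-group. Each $\chi\in\Hom(C,\QZ)$ defines an alternating form $\beta_\chi(u,v)=\chi([\tilde u,\tilde v])$ on $N$, where $\tilde u,\tilde v$ are lifts of $u,v$. Let $X$ be the group of all these forms.

\begin{lemma}\label{abelian}
The group $B$ is a $p$-group, and $|B|\leq|X|\,|Z^1(\Gamma/N,N^*)|$.
\end{lemma}
\begin{proof}
The group $\gamma_2\widetilde N\leq B\cap C$ is a finite elementary abelian $p$-group. All its characters extend to $C$, so $|\gamma_2\widetilde N|=|X|$.

Write the $\Gamma/N$-module $\widetilde N/\gamma_2\widetilde N$ additively. Its subgroup $\overline B=B/\gamma_2\widetilde N$ is generated by the elements $g^{-1}\tilde u-\tilde u$. Such an element depends only on $g\in\Gamma/N$ and $u\in N$, and it is additive in $u$. Hence $\overline B$ is a finite $p$-group. For $\psi\in\Hom(\overline B,\QZ)$, define
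\[z_\psi(g)(u)=\psi(g^{-1}\tilde u-\tilde u).\]
Then $z_\psi(gh)=z_\psi(g)+g\,z_\psi(h)$, and $z_\psi$ determines $\psi$. Thus $|\overline B|\leq|Z^1(\Gamma/N,N^*)|$.
\end{proof}

We would like to turn each form in $X$ into a further cocycle on $\Gamma$. The obstruction is that a group preserving an alternating form need not act on the corresponding central extension, a phenomenon studied for $p=2$ by Griess \cite{Gri}. The next definition keeps track of it.

\begin{definition}
Let $V$ be a finite $\F_p\Gamma$-module. We denote by $Y(\Gamma,V)$ the set of commutator forms of those central extensions $0\to\QZ\to\widetilde V\to V\to0$ on which $\Gamma$ acts by automorphisms, trivially on $\QZ$ and in the given way on $V$.
\end{definition}

By taking Baer sums we see that $Y(\Gamma,V)$ is a group. Its elements are invariant forms, so it embeds in $\Hom_\Gamma(V,V^*)$. If a normal subgroup $K$ acts trivially on $V$, then $Y(\Gamma/K,V)\leq Y(\Gamma,V)$. Since $\QZ$ is divisible, two central extensions of $V$ by $\QZ$ with the same commutator form are equivalent.

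\begin{prop}\label{lifting}
We have $X\leq Y(\Gamma,N)$, and
\[|B|\leq|Z^1(\Gamma,N^*)|\cdot|Y(\Gamma,N):Y(\Gamma/N,N)|.\]
\end{prop}
\begin{proof}
Let $\beta=\beta_\chi\in X$, and let $\widetilde N_\chi$ be the pushout of $\widetilde N$ along $\chi$. It is a central extension of $N$ by $\QZ$ with commutator form $\beta$. Conjugation in $H$ induces an action $\rho$ of $\Gamma$ on $\widetilde N_\chi$. Hence $\beta\in Y(\Gamma,N)$.

Identify $N^*$ with the group of automorphisms of $\widetilde N_\chi$ that are trivial on $\QZ$ and on $N$. Then $\rho(u)=\beta(u,\cdot)$ for $u\in N$. Suppose that $\beta\in Y(\Gamma/N,N)$. Then there is a second action $\sigma$ of $\Gamma$ on $\widetilde N_\chi$, agreeing with $\rho$ on $\QZ$ and on $N$, for which $\sigma(N)=1$. The map $g\mapsto\rho(g)\sigma(g)^{-1}$ lies in $Z^1(\Gamma,N^*)$, and its restriction to $N$ is $u\mapsto\beta(u,\cdot)$.

The restriction map $Z^1(\Gamma,N^*)\to\Hom(N,N^*)$ has kernel $Z^1(\Gamma/N,N^*)$. It follows that
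\[|X\cap Y(\Gamma/N,N)|\cdot|Z^1(\Gamma/N,N^*)|\leq|Z^1(\Gamma,N^*)|.\]
The index of $X\cap Y(\Gamma/N,N)$ in $X$ is at most $|Y(\Gamma,N):Y(\Gamma/N,N)|$. Now apply Lemma \ref{abelian}.
\end{proof}

\section{Multidegrees in a small quotient of a free Lie algebra}
Let $\F$ be an algebraically closed field. Let $\mathcal B\leq GL_\delta(\F)$ be the group of upper triangular matrices. For $s\leq\delta$, let $\mathcal U_s$ be the group of upper unitriangular $s\times s$ matrices, placed in the top left corner.

\subsection{The rank of a polynomial fixed by a unitriangular group}
A matrix $(b_{ij})\in\mathcal B$ defines the substitution $y_j\mapsto\sum_ib_{ij}y_i$ of the free associative algebra $\F\langle y_1,\dots,y_\delta\rangle$. For a polynomial $\lambda$ and a word $w$, let $\lambda(w)$ be the coefficient of $w$ in $\lambda$. Let $\rk\lambda$ be the rank of the matrix $(\lambda(uv))_{u,v}$, where $u$ and $v$ run over all words, including the empty one. This is the Hankel rank used by Fliess \cite{Fli} and Nisan \cite{Nis}.

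\begin{lemma}\label{hankel}
Let $\lambda\neq0$ be multihomogeneous and fixed by $\mathcal U_s$. If $\lambda$ involves $y_s$, then $\rk\lambda\geq2^s$.
\end{lemma}
\begin{proof}
We use induction on $s$. For $s=1$, take a word $w$ with $\lambda(w)\neq0$. The rows and columns indexed by $w$ and the empty word form an invertible $2\times2$ submatrix.

Let $s\geq2$, and let $\lambda$ be a counterexample of least degree. It involves $y_{s-1}$, since otherwise the substitution $y_s\mapsto y_s+y_{s-1}$ would create a non-zero component free of $y_s$.

Write $\lambda=\sum_i\lambda_iy_i$, and let $j$ be the largest index with $\lambda_j\neq0$. Comparing the terms that end in $y_j$ shows that $\lambda_j$ is fixed by $\mathcal U_s$. Also $\rk\lambda_j\leq\rk\lambda$. By minimality, $\lambda_j$ does not involve $y_s$. Therefore $j=s$, and $\lambda$ has degree one in $y_s$. Writing $\lambda=\sum_iy_i\lambda'_i$, we find in the same way that $\lambda'_s$ is non-zero and fixed by $\mathcal U_s$. Both $\lambda_s$ and $\lambda'_s$ involve $y_{s-1}$, so both have rank at least $2^{s-1}$.

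Consider the rows $u$, $y_su$ and the columns $vy_s$, $v$, where $u$ and $v$ run over the words free of $y_s$. They form a block diagonal submatrix with blocks $(\lambda_s(uv))$ and $(\lambda'_s(uv))$. Hence $\rk\lambda\geq2^s$, a contradiction.
\end{proof}

\subsection{Ideals that are stable under triangular substitutions}
Fix $\nu\geq2$, and let $\ff$ be the free nilpotent Lie algebra of class $\nu$ on $x_1,\dots,x_\delta$ over the ring $\F[\pi]/(\pi^\nu)$. In the application, $\pi$ will stand for multiplication by $p$. Ideals are understood to be stable under $\pi$, and dimensions are taken over $\F$.

A matrix $(b_{ij})\in GL_\delta(\F)$ defines the automorphism $x_i\mapsto\sum_jb_{ij}x_j$ of $\ff$. For a multidegree $\alpha=(\alpha_1,\dots,\alpha_\delta)$, let $\ff_\alpha$ be the corresponding component, let $|\alpha|=\sum\alpha_i$, and let $\tau(\alpha)$ be the largest $i$ with $\alpha_i>0$.

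In the next four lemmas, $\rr$ is a $\mathcal B$-stable ideal of $\ff$ which has codimension $k\geq1$ in $\gamma_2\ff$. Since $\mathcal B$ contains the diagonal matrices, $\rr$ is the sum of its components $\rr_\alpha$. For $|\alpha|\geq2$ put $\ell(\alpha)=\dim\ff_\alpha/\rr_\alpha$, so that $\sum_\alpha\ell(\alpha)=k$.

The first lemma extends to all degrees the use of the Jacobi identity in \cite{EW,KMT}.

\begin{lemma}\label{chain}
We have $\dim\gamma_3\ff/[\rr,\ff]\leq\sum_\alpha\ell(\alpha)\tau(\alpha)$.
\end{lemma}
\begin{proof}
Let $|\beta|\geq3$ and $m=\tau(\beta)$. The component $\ff_\beta$ lies in the ideal generated by $x_m$, so it is spanned over $\F[\pi]$ by left-normed brackets beginning with $x_m$. Each of these has the form $[u,x_i]$, where $u\in\ff_\alpha$ and $i\leq m=\tau(\alpha)$. Thus $\gamma_3\ff/[\rr,\ff]$ is the sum of the images of the spaces $\ff_\alpha/\rr_\alpha$ under the maps $u\mapsto[u,x_i]$ with $i\leq\tau(\alpha)$.
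\end{proof}

\begin{lemma}\label{shift}
Let $i<j$ and $\alpha_i=0$. If $\alpha'$ is obtained from $\alpha$ by interchanging the entries $i$ and $j$, then $\ell(\alpha')\geq\ell(\alpha)$.
\end{lemma}
\begin{proof}
Let $r\in\rr_{\alpha'}$. Apply $x_i\mapsto x_i+x_j$ and take the component free of $x_i$. The result lies in $\rr_\alpha$, and it is $r$ with $x_i$ renamed as $x_j$. So the renaming isomorphism $\ff_{\alpha'}\to\ff_\alpha$ maps $\rr_{\alpha'}$ into $\rr_\alpha$.
\end{proof}

For an integer $c\geq1$, put
\begin{equation}\label{eq:a}
a_0=\lfloor\log_2(k+\delta+1)\rfloor,\qquad a_1=a_0+\lfloor(c+1)k^{1/(c+1)}\rfloor+1.
\end{equation}

\begin{lemma}\label{support}
If $\ell(\alpha)>0$, then there are at most $c$ indices $j>a_1$ with $\alpha_j>0$.
\end{lemma}
\begin{proof}
We may assume that $a_1<\delta$. Consider the multidegrees of total degree $|\alpha|$ that agree with $\alpha$ in all positions $j>a_1$. Let $W$ be the space of linear functionals on $\ff$ that are supported on these multidegrees and vanish on $\rr+\pi\ff$. As $\pi$ is nilpotent and $\ell(\alpha)>0$, we have $W\neq0$. The space $W$ is stable under the diagonal matrices and $\mathcal U_{a_1}$. By the Lie--Kolchin theorem, it contains a functional $\varphi\neq0$ which is fixed by $\mathcal U_{a_1}$ and supported on a single multidegree $\beta$. In particular, $\ell(\beta)>0$.

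For a non-empty word $w$ in the $y_i$, let $[w]$ be the corresponding left-normed bracket in the $x_i$. The polynomial $\lambda=\sum_w\varphi([w])\,w$ is non-zero, has multidegree $\beta$, and is fixed by $\mathcal U_{a_1}$. For non-empty $u$, the row $u$ of the matrix $(\lambda(uv))$ is a linear function of the image of $[u]$ in $\ff/(\rr+\pi\ff)$. This quotient has dimension at most $k+\delta$. Hence $\rk\lambda\leq k+\delta+1$, and Lemma \ref{hankel} gives $\beta_s=0$ for $a_0<s\leq a_1$.

Suppose that $\alpha$, and hence $\beta$, has $c+1$ non-zero entries in positions $j>a_1$. By Lemma \ref{shift}, we may move these entries of $\beta$ to any $c+1$ of the positions $a_0+1,\dots,a_1$, and $\ell$ remains positive. Therefore
\[k\geq\binom{a_1-a_0}{c+1}\geq\Bigl(\frac{a_1-a_0}{c+1}\Bigr)^{c+1}>k,\]
which is impossible.
\end{proof}

\subsection{Estimating the dimension of $\gamma_3\ff/[\rr,\ff]$}

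\begin{lemma}\label{average}
Let $a\geq0$ be an integer. Suppose that every $\alpha$ with $\ell(\alpha)>0$ has at most $c$ non-zero entries in positions $j>a$. Then
\[\sum_\alpha\ell(\alpha)\tau(\alpha)\leq k\,\frac{c\,\delta+a+c}{c+1}.\]
\end{lemma}
\begin{proof}
This is clear if $a\geq\delta$, so assume that $D=\delta-a\geq1$. For $T\subseteq\{1,\dots,D\}$, let $h(T)$ be the sum of $\ell(\alpha)$ over all $\alpha$ with $\{j\geq1\mid\alpha_{a+j}>0\}=T$. For these $\alpha$ we have $\tau(\alpha)\leq a+\max T$, where $\max\varnothing=0$. By Lemma \ref{shift}, $h(T)$ does not decrease when an element of $T$ is replaced by a smaller one outside $T$.

Fix $r$ with $1\leq r\leq\min(c,D)$. Let $k_r(m)$ be the sum of $h$ over the $r$-subsets of $\{1,\dots,m\}$, and put $k_r=k_r(D)$. For $r\leq m<D$, choose a uniformly random $r$-subset of $\{1,\dots,m+1\}$. If it contains $m+1$, replace this element by a uniformly random smaller element outside the set. By symmetry, the result is a uniformly random $r$-subset of $\{1,\dots,m\}$. Hence the mean $k_r(m)/\binom mr$ is non-increasing in $m$, and $k_r(m)\geq k_r\binom mr/\binom Dr$ for $0\leq m\leq D$. Consequently
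\[\sum_{|T|=r}h(T)\max T=\sum_{m=0}^{D-1}\bigl(k_r-k_r(m)\bigr)\leq k_r\Bigl(D-\frac{D-r}{r+1}\Bigr)=k_r\,\frac{r(D+1)}{r+1}.\]
Summing over $r\leq c$ gives $\sum\ell(\alpha)\tau(\alpha)\leq k\bigl(a+c(D+1)/(c+1)\bigr)$, which is the stated bound.
\end{proof}

We now remove the assumption of $\mathcal B$-stability. Degeneration to a Borel-fixed ideal is a standard device from the theory of Hilbert schemes \cite{Har}.

\begin{prop}\label{lie}
Let $\rr$ be any ideal of $\ff$ which has codimension $k\geq1$ in $\gamma_2\ff$, and let $c\geq1$. With $a_1$ as in \eqref{eq:a},
\[\dim\gamma_3\ff/[\rr,\ff]\leq k\,\frac{c\,\delta+a_1+c}{c+1}.\]
If $\gamma_{c+1}\ff\subseteq\rr$, the same inequality holds with $0$ in place of $a_1$.
\end{prop}
\begin{proof}
Consider the ideals $\mathfrak s$ of $\ff$ which have codimension $k$ in $\gamma_2\ff$ and satisfy $\dim[\mathfrak s,\ff]\leq\dim[\rr,\ff]$. For the last assertion, we also require that $\gamma_{c+1}\ff\subseteq\mathfrak s$. These ideals form a non-empty closed $GL_\delta(\F)$-stable subset of a Grassmannian. A connected solvable group acting on a non-empty complete variety has a fixed point \cite[Theorem 10.4]{Bor}. So we may assume that $\rr$ is $\mathcal B$-stable.

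The first assertion now follows from Lemmas \ref{chain}, \ref{support} and \ref{average}. If $\gamma_{c+1}\ff\subseteq\rr$, then $\ell(\alpha)>0$ implies $|\alpha|\leq c$, so Lemma \ref{average} applies with $a=0$.
\end{proof}

\section{Upper bounds for the order of the Schur multiplier}
Let $G=F/R$ be a finite group, with $F$ free of finite rank. Then $E=F/[R,F]$ is a central extension of $G$ by $C=R/[R,F]$. Hopf's formula gives $|\gamma_2E|=|M(G)||\gamma_2G|$ and $\gamma_2E/\gamma_3E\cong\gamma_2F/[R\gamma_2F,F]\cong M(G^{ab})$. Hence
\begin{equation}\label{eq:hopf}
|M(G)|\,|\gamma_2G|=|M(G^{ab})|\,|\gamma_3E|.
\end{equation}

\begin{theorem}\label{general}
Let $G$ be a non-abelian finite group and let $\delta=d(G/Z(G))$. Then $|M(G)|$ divides $|M(G^{ab})|\,|\gamma_2G|^{\delta-1}$.
\end{theorem}
\begin{proof}
Note that $\delta\geq2$. By \eqref{eq:hopf}, we must show that $|\gamma_3E|$ divides $|\gamma_2G|^\delta$. Let $\gamma_2G=N_0>N_1>\dots>N_s=1$ be part of a chief series of $G$. Put $G_i=G/N_i$, let $S_i$ be the preimage of $N_i$ in $E$, and let $b_i=|[S_{i-1},E]:[S_i,E]|$. Then
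\[|\gamma_3E|=b_1b_2\cdots b_s.\]
The group $E/[S_i,E]$ is a central extension of $G_i$, and $b_i$ is the order of the group $B$ of Section 2 for $N=N_{i-1}/N_i$. If this factor is non-abelian or central, then $b_i$ divides $|N_{i-1}/N_i|^\delta$ by Lemmas \ref{nonabelian} and \ref{central}.

We treat the remaining factors one isomorphism type at a time. Let $V$ be a non-trivial irreducible $\F_pG$-module which occurs as $N_{i-1}/N_i$ exactly for the indices $i_1<\dots<i_m$, where $m\geq1$. The numbers $b_{i_j}$ are powers of $p$, so it suffices to prove that
\begin{equation}\label{eq:type}
b_{i_1}\cdots b_{i_m}\leq|V|^{\delta m}.
\end{equation}
The centre of $G$ acts trivially on $V$. If $z\in Z^1(G,V^*)$ and $x\in Z(G)$, the equation $z(gx)=z(xg)$ shows that $z(x)$ is fixed by $G$, and so $z(x)=0$. Thus $z$ is determined by its values on $\delta$ elements. It follows that
\begin{equation}\label{eq:cocycles}
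|Z^1(G_i,V^*)|\leq|V|^\delta\qquad(i\geq i_1-1).
\end{equation}

The numbers $t_i=|Y(G_i,V)|$ are defined and non-decreasing for $i\geq i_1-1$. Put $\Gamma=G_{i_1-1}$. Lemma \ref{abelian}, Proposition \ref{lifting} and \eqref{eq:cocycles} give
\[b_{i_1}\leq t_{i_1}|Z^1(\Gamma,V^*)|,\qquad b_{i_j}\leq|V|^\delta\,t_{i_j}/t_{i_{j-1}}\quad(2\leq j\leq m).\]
Multiplying these inequalities, we obtain
\begin{equation}\label{eq:telescope}
b_{i_1}\cdots b_{i_m}\leq|V|^{\delta(m-1)}\cdot t_{i_m}|Z^1(\Gamma,V^*)|.
\end{equation}

\textbf{Case 1:} $V\not\cong V^*$. Then $t_{i_m}=1$, and \eqref{eq:type} follows from \eqref{eq:cocycles} and \eqref{eq:telescope}.

\textbf{Case 2:} $V\cong V^*$. Let $q$ be the order of the field $\End_G(V)$, so that $t_{i_m}\leq q$. The chief factors of $G^{ab}$ are central, so by the choice of $i_1$ no chief factor of $\Gamma$ is isomorphic to $V$. Hence $\Hom_\Gamma(K,V)=0$, where $K=C_\Gamma(V)$. The inflation--restriction sequence now gives $H^1(\Gamma,V)\cong H^1(\Gamma/K,V)$. By (C2) this group is smaller than $V$. Both are vector spaces over $\End_G(V)$, so $|H^1(\Gamma,V)|\leq|V|/q$. Therefore
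\[t_{i_m}|Z^1(\Gamma,V^*)|\leq q\,|V|\,|H^1(\Gamma,V)|\leq|V|^2\leq|V|^\delta,\]
and \eqref{eq:type} follows from \eqref{eq:telescope}.
\end{proof}

\begin{corollary}\label{poly}
Let $G$ be a finite group of order $m$ generated by $d\geq1$ elements.
\begin{enumerate}
\item[(i)] $|M(G)|^2$ divides $(m|\gamma_2G|)^{d-1}$. In particular, $|M(G)|$ divides $m^{d-1}$.
\item[(ii)] If $H$ is a group with $H/Z(H)\cong G$, then $|\gamma_2H|$ divides $m^d$.
\item[(iii)] $|H^2(G,\Z/p\Z)|$ divides $p^dm^{d-1}$ for every prime $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $G^{ab}=C_{m_1}\times\dots\times C_{m_d}$, where $m_{i+1}$ divides $m_i$. Then $|M(G^{ab})|=\prod m_i^{i-1}$, and
\[|G^{ab}|^{d-1}/|M(G^{ab})|^2=\prod_{i\leq d/2}(m_i/m_{d+1-i})^{d+1-2i}\]
is an integer. This proves (i) for abelian groups, and Theorem \ref{general} then gives it in general. For (ii), recall that $\gamma_2H\cap Z(H)$ is a quotient of $M(G)$. Part (iii) follows from the universal coefficient theorem, by which $H^2(G,\Z/p\Z)\cong\operatorname{Ext}(G^{ab},\Z/p\Z)\oplus\Hom(M(G),\Z/p\Z)$.
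\end{proof}

For $p$-groups, we bound $|\gamma_3E|$ by means of Section 3.

\begin{theorem}\label{pbound}
Let $G$ be a non-abelian finite $p$-group with $|\gamma_2G|=p^k$ and $d(G/Z(G))=\delta$. For every integer $c\geq1$,
\[\log_p|M(G)|\leq\log_p|M(G^{ab})|+k\Bigl(\frac{c\,\delta}{c+1}+k^{1/(c+1)}+\frac{\log_2(k+\delta+1)}{c+1}\Bigr).\]
If $G$ has class at most $c$, then $\log_p|M(G)|\leq\log_p|M(G^{ab})|+k(c\,\delta-1)/(c+1)$.
\end{theorem}
\begin{proof}
The group $E$ is nilpotent, and $\gamma_2E$ is a finite $p$-group. Let $H\leq E$ be generated by $\delta$ elements whose images generate $G/Z(G)$. Then $E=HZ_2(E)$, so $\gamma_2E\leq(\gamma_2H)Z(E)$. Since $Z_2(E)$ centralizes $\gamma_2E$, we get $\gamma_3E=\gamma_3H$. Also $\gamma_2H$ maps onto $\gamma_2G$, so $|\gamma_2H:\gamma_2H\cap C|=p^k$.

The Lie ring $\Lambda=\bigoplus_i\gamma_iH/\gamma_{i+1}H$ is generated by $\delta$ elements of degree one, and $|\gamma_3\Lambda|=|\gamma_3E|$. The subgroup
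\[\mathfrak z=\bigoplus_{i\geq2}(\gamma_iH\cap C)\gamma_{i+1}H/\gamma_{i+1}H\]
is central in $\Lambda$ and has index $p^k$ in $\gamma_2\Lambda$. Choose $\nu$ larger than the class of $H$ with $p^\nu\gamma_2\Lambda=0$.

Let $\overline\Lambda$ be the graded ring associated with the filtration of $\Lambda/p^\nu\Lambda$ by the powers of $p$. It is a Lie algebra over $\F_p[\pi]/(\pi^\nu)$, again generated by $\delta$ elements of Lie degree one. The filtration induced on $\mathfrak z$ gives a central ideal $\overline{\mathfrak z}$. Passing to the associated graded group preserves orders. Hence $|\gamma_2\overline\Lambda:\overline{\mathfrak z}|=p^k$ and $|\gamma_3\overline\Lambda|=|\gamma_3E|$.

Take for $\F$ the algebraic closure of $\F_p$, and map $\ff$ onto $\F\otimes\overline\Lambda$ by means of the generators. Let $\rr$ be the set of elements of $\gamma_2\ff$ that map into $\F\otimes\overline{\mathfrak z}$. Then $\rr$ is an ideal of $\ff$ which has codimension $k$ in $\gamma_2\ff$, and $[\rr,\ff]$ maps to zero. Thus $\log_p|\gamma_3E|\leq\dim\gamma_3\ff/[\rr,\ff]$. By \eqref{eq:hopf} and Proposition \ref{lie},
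\[\log_p|M(G)|\leq\log_p|M(G^{ab})|+k\,\frac{c\,\delta+a_1-1}{c+1}.\]
The first assertion follows from \eqref{eq:a}. If $G$ has class at most $c$, then $\gamma_{c+1}H\leq C$, and so $\gamma_{c+1}\ff\subseteq\rr$. In that case we may replace $a_1$ by $0$.
\end{proof}

\section{Construction of $p$-groups with large Schur multipliers}
Let $F$ be free on $x_1,\dots,x_d$, where $d\geq2$. Let $\mu$ be the Magnus embedding $x_i\mapsto1+X_i$ of $F$ into the units of $\Z\langle\langle X_1,\dots,X_d\rangle\rangle$. We use the following theorem of Magnus and Witt \cite[Chapter 5]{MKS}. The term of degree $i$ in $\mu(g)$ identifies $\gamma_iF/\gamma_{i+1}F$ with the group $L_i$ of Lie polynomials of degree $i$. This group is a direct summand of the group of all homogeneous polynomials of degree $i$, and its rank $w_i$ satisfies $\sum_{j\mid i}jw_j=d^i$. In particular,
\begin{equation}\label{eq:witt}
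d^i-2d^{i/2}\leq iw_i\leq d^i,\qquad s_i:=w_1+\dots+w_i\leq2d^i.
\end{equation}

For $q=p^e$, let $D(q,i)$ be the set of $g\in F$ such that all coefficients of $\mu(g)-1$ in degrees less than $i$ are divisible by $q$. This is a normal subgroup of $p$-power index which contains $\gamma_iF$, and $[D(q,i),F]\leq D(q,i+1)$.

\begin{prop}\label{free}
Let $c,e\geq1$ and $G=F/D(p^e,c+1)$. Then the exponent of $G$ divides $p^{e+\lfloor\log_pc\rfloor}$, and
\[\log_p|G|\leq(e+\lfloor\log_pc\rfloor)s_c,\qquad\log_p|M(G)|\geq e\,w_{c+1}.\]
\end{prop}
\begin{proof}
Let $Q=p^{e+\lfloor\log_pc\rfloor}$. Then $p^e$ divides $\binom Qj$ for $1\leq j\leq c$, which proves the first claim. The group $G$ has class at most $c$, and $\gamma_iG/\gamma_{i+1}G$ is generated by $w_i$ elements. This gives the bound on $|G|$.

Put $R=D(p^e,c+1)$. Then $\gamma_{c+1}F\leq R\cap\gamma_2F$ and $[R,F]\leq D(p^e,c+2)$. The image of $\gamma_{c+1}F$ in $F/D(p^e,c+2)$ is $L_{c+1}/p^eL_{c+1}$. Now use Hopf's formula.
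\end{proof}

\begin{theorem}\label{asymp}
Let $d\geq2$. The following estimates hold uniformly in $p$.
\begin{enumerate}
\item[(i)] Fix an integer $c\geq1$. If $n/d^c\to\infty$ and $n/d^{c+1}\to0$, then $m_p(d,n)=\bigl(\frac{c}{c+1}+o(1)\bigr)dn$.
\item[(ii)] If $\log n/\log d\to\infty$, then $m_p(d,n)=(1+o(1))(d-1)n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $e=\lfloor n/s_c\rfloor-\lfloor\log_pc\rfloor$ in Proposition \ref{free}. Since $1+\lfloor\log_pc\rfloor\leq c$, we obtain
\begin{equation}\label{eq:lower}
m_p(d,n)\geq(n-c\,s_c)\,w_{c+1}/s_c
\end{equation}
for every $c\geq1$. This is trivially true if $e\leq0$.

(i) The hypotheses force $d\to\infty$. By \eqref{eq:witt}, $s_c\sim d^c/c$ and $w_{c+1}\sim d^{c+1}/(c+1)$, so \eqref{eq:lower} gives the lower bound.

For the upper bound, let $d(G)\leq d$, $|G|\leq p^n$ and $|\gamma_2G|=p^k$. By the abelian case of Corollary \ref{poly}(i),
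\[\log_p|M(G^{ab})|\leq\tfrac12d(n-k)\leq\tfrac{c}{c+1}\,d(n-k).\]
This is enough if $k=0$. Otherwise apply Theorem \ref{pbound}, noting that $k^{1/(c+1)}\leq n^{1/(c+1)}=o(d)$ and $\log_2(k+\delta+1)=O(\log d)$.

(ii) The upper bound is Corollary \ref{poly}(i). For the lower bound, take $c=\lfloor\frac12\log_dn\rfloor$. Then $c\to\infty$ and $c\,s_c\leq2c\sqrt n=o(n)$. Splitting the sum $s_c$ at $i=c-\sqrt c$ gives
\[s_c\leq2d^{c-\sqrt c}+\frac{d^{c+1}}{(d-1)(c-\sqrt c)}=(1+o(1))\frac{d^{c+1}}{(d-1)c},\]
uniformly in $d\geq2$. Thus $w_{c+1}/s_c\geq(1-o(1))(d-1)$, and we conclude by \eqref{eq:lower}.
\end{proof}

For the groups of Proposition \ref{free}, the ratio $w_{c+1}/s_c$ falls short of $d-1$ because the bracket maps $L_i^d\to L_{i+1}$ have kernels. When $i$ is large compared with $d^2$, these kernels are so small that we can impose all their coordinates as relations and still keep much of the group. The count of the consequences of these relations is in the style of Golod and Shafarevich.

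\begin{theorem}\label{near}
Let $d\geq2$, let $p$ be a prime and put $\varepsilon=1/(17d^2)$. For infinitely many $n$ there is a group $G$ of order $p^n$ with $d(G)=d$ and $\log_p|M(G)|\geq(d-1)n-n^{1-\varepsilon}$.
\end{theorem}
\begin{proof}
Let $j$ be large in terms of $d$, and put $t=\lfloor j/(16d^2)\rfloor$ and $h=j-t+1$. Write $D_i=D(p,i)$ and $S=(\gamma_hF)D_{j+1}$.

\textbf{Step 1: The commutator map.} Since $2h\geq j+2$, the group $S/D_{j+2}$ is elementary abelian. Put
\[A=S/D_{j+1},\qquad A^+=(\gamma_{h+1}F)D_{j+2}/D_{j+2}.\]
Let $A_i$ be the image of $\gamma_iF$ in $A$. Then $A_i/A_{i+1}\cong L_i/pL_i$ for $h\leq i\leq j$. In the same way, $A^+$ is filtered with factors $L_{i+1}/pL_{i+1}$ for $h\leq i\leq j$. The homomorphism
\[\theta:A^d\to A^+,\qquad(a_1,\dots,a_d)\mapsto[a_1,x_1]\cdots[a_d,x_d],\]
induces the surjective bracket maps $(L_i/pL_i)^d\to L_{i+1}/pL_{i+1}$. By \eqref{eq:witt}, the kernel of such a map has dimension
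\[\kappa_i=dw_i-w_{i+1}\leq\frac{d^{i+1}}{i(i+1)}+2d^{(i+1)/2}\leq\frac{2d^{i+1}}{j^2}.\]
Hence $\ker\theta$ is spanned by a union of sets $K_i\subseteq A_i^d$ with $|K_i|\leq\kappa_i$, where $h\leq i\leq j$.

\textbf{Step 2: The group.} Let $U$ be the $F$-submodule of $A$ generated by the coordinates of the elements of $\ker\theta$. The submodule generated by $a\in A_i$ is spanned by the elements $(x_{r_1}-1)\cdots(x_{r_l}-1)a$ with $0\leq l\leq j-i$, so its dimension is at most $2d^{j-i}$. Therefore
\[\dim U\leq\sum_{i=h}^jd\kappa_i\cdot2d^{j-i}\leq\frac{4td^{j+2}}{j^2}\leq\frac{d^j}{4j}.\]
Let $R$ be the preimage of $U$ in $F$, let $G=F/R$, and write $|G|=p^n$. Since $R\leq D_2$, we have $d(G)=d$. Since $\dim A\geq w_j\geq d^j/(2j)$, we have $n\geq d^j/(4j)$.

\textbf{Step 3: The multiplier.} The image of $[R,F]$ in $F/D_{j+2}$ is $\theta(U^d)$. The map $\theta$ is onto and its kernel lies in $U^d$, so $|A^+:\theta(U^d)|=|A:U|^d$. It follows that
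\[|M(G)|\,|\gamma_2G|=|\gamma_2F:[R,F]|\geq|A^+:\theta(U^d)|=|S:R|^d,\]
and hence $\log_p|M(G)|\geq(d-1)n-d\log_p|F:S|$. The group $F/S$ has class at most $h-1$, and its exponent divides $p^j$ by Proposition \ref{free}. Thus, for large $j$,
\[d\log_p|F:S|\leq dj\,s_{h-1}\leq2j\,d^{\,j-t+1}\leq\bigl(d^j/(4j)\bigr)^{1-\varepsilon}\leq n^{1-\varepsilon}.\]
As $n\to\infty$ with $j$, the theorem follows.
\end{proof}

\end{document}
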